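\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\tilde{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Skipping Heavy Layers: A Simple Route to High-Probability\\
Low-Diameter Decomposition, Packing, and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Li [PODC 2023] proved that an $(\eps,O(\frac{\log n}{\eps}))$
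low-diameter decomposition can be found with probability $1-1/\poly(n)$ in
$O(\frac{\log^3(1/\eps)\log n}{\eps})$ rounds of the $\LOCAL$ model. They
obtained similar bounds for $(1\pm\eps)$-approximation of packing and covering
integer linear programs.

We give one short, self-contained proof of all three theorems. The algorithm is
a single run of the Linial--Saks ball carving with one change: before drawing
its radius, each vertex rules out the heavier half of its breadth-first search
layers. The analysis is a single Chernoff bound.

The proof also gives more. All three problems are solved in
$O(\frac{\log n}{\eps})$ rounds, which answers a question of Chang and Li and
matches the known lower bounds for packing and covering.
\end{abstract}

\section{Introduction}

We work in the $\LOCAL$ model~\cite{Lin92}. The $n$ vertices of a graph are
processors operating in synchronous rounds. During a round, a vertex may compute
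without restriction and exchange messages of any length with its neighbors. The
network may also be a hypergraph, where two vertices are neighbors if they share
a hyperedge. Vertices are anonymous and have private random bits. They know an
accuracy parameter $\eps\in(0,1]$ and a number $\nn$ with
$n\le\nn\le n^{O(1)}$. \emph{With high probability} means with probability at
least $1-n^{-c}$, for any constant integer $c\ge1$ fixed in advance.

We consider two families of integer linear programs (ILPs).

\begin{definition}[Packing and covering problems]
Let $A\in\R_{\ge0}^{m\times n}$, $b\in\R_{\ge0}^m$, and $w\in\R_{\ge0}^n$. The
\emph{packing problem} is to maximize the weight $w^\intercal x$ over
$x\in\{0,1\}^n$ with $Ax\le b$. The \emph{covering problem}, which we assume
feasible, is to minimize $w^\intercal x$ over $x\in\{0,1\}^n$ with $Ax\ge b$.
\end{definition}

As in~\cite{CL23}, the network of an ILP is the hypergraph with a vertex for
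each variable and a hyperedge for each constraint. The hyperedge consists of the
variables with nonzero coefficients in that constraint, and we identify the two.
A variable knows its weight, together with its coefficient and the right-hand
side in each constraint containing it. Maximum independent set is a packing
problem. Minimum vertex cover and minimum dominating set are covering problems.

\subsection{Low-Diameter Decomposition}

The usual way to approximate such problems is to break the network into pieces
small enough to be solved exactly.

\begin{definition}[Low-diameter decomposition]
An $(\eps,d)$ \emph{low-diameter decomposition} of $G=(V,E)$ partitions $V$ into
a set $D$ of at most $\eps n$ \emph{deleted} vertices and a family of pairwise
non-adjacent \emph{clusters}, each of weak diameter at most $d$.
\end{definition}

The \emph{weak diameter} of a cluster $S$ measures distances in $G$, and its
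\emph{strong diameter} measures them in $G[S]$.

The classical algorithms~\cite{LS93,MPX13,EN16} achieve
$d=O(\frac{\log n}{\eps})$ in $O(\frac{\log n}{\eps})$ rounds, but they control
the deleted fraction only in expectation. On some graphs they delete almost
everything with probability $\Omega(\eps)$; see~\cite[Appendix~C]{CL23}.
Repeating the algorithm and keeping the best run is not directly possible, since
comparing runs takes global communication.

\subsection{State of the Art}

Ghaffari, Kuhn, and Maus~\cite{GKM17} used network decompositions to obtain
$(1\pm\eps)$-approximations for packing and covering ILPs in
$O(\frac{\log^3n}{\eps})$ rounds with high probability. Chang and
Li~\cite{CL23} reduced the dependence on $n$ to nearly logarithmic. Their
algorithms for low-diameter decomposition and packing take
$O(\frac{\log^3(1/\eps)\log n}{\eps})$ rounds, and their algorithm for covering
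takes $O(\frac{(\log\log n+\log(1/\eps))^3\log n}{\eps})$ rounds.

Their decomposition has three phases. The first thins out dense regions over
$O(\log(1/\eps))$ iterations, sampling centres at a rate that doubles each time.
The second samples once more, and is analyzed through an auxiliary partition
into dense and sparse parts. The third runs the algorithm of~\cite{EN16} and
applies a Chernoff bound for variables of limited dependence. For ILPs, the
sampling is guided by $\Theta(\log n)$ further decompositions computed
beforehand.

Coiteux-Roy et al.~\cite{CRDG+24} later gave a black-box reduction from general
$\eps$ to $\eps=1/2$. Applied to the algorithm of Chang and Li, it gives a
decomposition in $O(\frac{\log(1/\eps)\log n}{\eps})$ rounds. This is the best
previous bound we know of, and its proof still needs the Chang--Li theorem for
the base case.

\subsection{Our Contribution}

We derive the three theorems of~\cite{CL23} from a one-phase algorithm, and we
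do so with the round complexity $O(\frac{\log n}{\eps})$ that was left open
in~\cite[Section~6]{CL23}. No result from earlier work is used as a black box.

\begin{theorem}[Low-diameter decomposition]\label{thm:ldd}
With high probability, an $(\eps,O(\frac{\log n}{\eps}))$ low-diameter
decomposition can be computed in $O(\frac{\log n}{\eps})$ rounds of the $\LOCAL$
model. The diameter bound can be taken to be strong.
\end{theorem}

\begin{theorem}[Packing]\label{thm:packing}
With high probability, a $(1-\eps)$-approximate solution of any packing ILP can
be computed in $O(\frac{\log n}{\eps})$ rounds of the $\LOCAL$ model.
\end{theorem}

\begin{theorem}[Covering]\label{thm:covering}
With high probability, a $(1+\eps)$-approximate solution of any covering ILP can
be computed in $O(\frac{\log n}{\eps})$ rounds of the $\LOCAL$ model.
\end{theorem}

The weights in Theorems~\ref{thm:packing} and~\ref{thm:covering} are arbitrary
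nonnegative reals, whereas~\cite{CL23} assumes polynomially bounded integers.
Both theorems match the $\Omega(\frac{\log n}{\eps})$ lower bounds for
independent set, vertex cover, and dominating set
in~\cite[Theorem~1.4]{CL23}, which build on~\cite{GS14,BHKK16}. We neither use
nor reprove those lower bounds.

\subsection{Our Method}

We start from the algorithm of Linial and Saks~\cite{LS93}. Think of the
vertices as taking turns. On its turn, a vertex walks outward through its
breadth-first search layers and tosses a coin at each one, with heads
probability $p=\Theta(\eps)$. On tails, the unclaimed vertices of the layer join
its cluster. On heads, they are deleted and the turn ends. The turns can be
simulated in parallel, because the coins do not depend on one another.

The number of deleted vertices is thus a weighted sum of independent coins,
where the weight of a coin is known before it is tossed. A Chernoff bound gives
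high probability as soon as every weight is $O(\frac{\eps n}{\log n})$. The only
obstacle is a coin tossed at a large layer. In a clique, for instance, one coin
decides the fate of $n-1$ vertices.

So we do not toss coins at large layers. Each vertex looks at its first $2M$
layers, where $M=\Theta(\frac{\log n}{\eps})$, and tosses coins only at the $M$
smallest. The others are crossed for free. Since the layers are disjoint, each
of the $M$ smallest has at most $n/M=O(\frac{\eps n}{\log n})$ vertices. And $M$
coins still produce a head with high probability, so the radius is at most $2M$.

For an ILP, the size of a layer should be replaced by the weight that a fixed
optimal solution puts on it. That solution is unknown. However, the value of a
local optimum is an upper bound on this weight, and these upper bounds add up to
at most three times the global optimum. This is enough to choose the layers.

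\subsection{Additional Related Work}

The carving rule and the geometric radii are due to Linial and Saks~\cite{LS93}.
Cutting at a thin layer is the ball-growing idea of Awerbuch~\cite{Awe85}. Chang
and Li~\cite{CL23} let each sampled centre cut at the lightest layer in a long
range, and for ILPs they measure layers by local optima. The passage from
decompositions and covers to ILP solutions follows~\cite{BHKK16,GKM17,CL23}.

Our concentration bound is a standard exponential supermartingale estimate in
the style of Freedman~\cite{Fre75}. Concentration arguments that follow a random
ball carving step by step have been used before to control the distortion of
paths~\cite{KKN15,DHP+26}. To our knowledge, the new step is to confine the
random radius to the light layers, and to observe that this alone makes the
deleted weight concentrate.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and the local estimates for ILPs.
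Section~\ref{sec:ldd} gives the algorithm and proves Theorem~\ref{thm:ldd}.
Sections~\ref{sec:packing} and~\ref{sec:covering} deduce
Theorems~\ref{thm:packing} and~\ref{thm:covering}, and
Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{sec:chernoff}
has the few lines that prove the Chernoff bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $H=(V,E)$ be the network, and regard a graph as a hypergraph with edges of
size two. We write $N^k(S)$ for the set of vertices within distance $k$ of $S$.
The $j$th \emph{layer} of $u$ is $L_j(u):=\{v:\dist(u,v)=j\}$, which may be
empty.

\begin{definition}[Mass and estimator]
A \emph{mass} is a function $\mu:V\to\R_{\ge0}$, with
$\mu(S):=\sum_{v\in S}\mu(v)$. An \emph{estimator} for $\mu$ is a function $f$
on subsets of $V$ such that $f(S)$ can be computed from the inputs of the
vertices in $N^1(S)$, and
\[
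  \mu(S)\le f(S)\le\mu(N^1(S))\qquad\text{for all }S\subseteq V.
\]
\end{definition}

The algorithm uses only $f$, and $\mu$ appears only in the analysis. For
Theorem~\ref{thm:ldd} we simply take $\mu(S)=f(S)=|S|$, and the next two
subsections are not needed.

For an ILP, fix an optimal solution $x^*$ and let $\mu(v):=w_vx^*_v$, so that
$\mu(V)$ is the optimal value. Every constraint meeting $S$ lies inside
$N^1(S)$, so the two functions below can be computed from the inputs there.

\subsection{Packing Integer Linear Programs}

The following is Observation~2.1 of~\cite{CL23}.

\begin{observation}\label{obs:packing}
In a packing problem, let $f(S)$ be the maximum weight of a feasible solution
that vanishes outside $S$. Then $f$ is an estimator for $\mu$.
\end{observation}

\begin{proof}
The restriction of $x^*$ to $S$ is feasible, so $\mu(S)\le f(S)$. Now let $y$
attain $f(S)$, and let $z$ agree with $y$ on $N^1(S)$ and with $x^*$ elsewhere.
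On a constraint meeting $S$ we have $z=y$, and on any other constraint
$z\le x^*$. Hence $z$ is feasible, and its weight $f(S)+\mu(V)-\mu(N^1(S))$ is
at most $\mu(V)$.
\end{proof}

\subsection{Covering Integer Linear Programs}

\begin{observation}\label{obs:covering}
In a covering problem, let $f(S)$ be the minimum weight of a $0/1$ vector that
satisfies all constraints meeting $S$. Then $f$ is an estimator for $\mu$.
\end{observation}

\begin{proof}
The restriction of $x^*$ to $N^1(S)$ satisfies these constraints, so
$f(S)\le\mu(N^1(S))$. Now let $y$ attain $f(S)$. Set $x^*$ to zero on $S$, and
take the coordinatewise maximum with $y$. The result is feasible: $y$ satisfies
the constraints meeting $S$, and what is left of $x^*$ satisfies the others.
Hence $\mu(V)\le\mu(V)-\mu(S)+f(S)$.
\end{proof}

\section{Low-Diameter Decompositions}\label{sec:ldd}

Throughout this section, $f$ is an estimator for a mass $\mu$.

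\subsection{The Algorithm}

Set
\[
  p:=\frac{\eps}{7}
  \qquad\text{and}\qquad
  M:=\left\lceil\frac{\ln(3\nn^{c+1})}{p}\right\rceil
    =O\left(\frac{\log n}{\eps}\right).
\]

\begin{algorithm}[H]
\caption{Carving at light layers, for each vertex $u$}\label{alg:carve}
\begin{algorithmic}[1]
\STATE Draw an identifier uniformly from $\{1,\ldots,2\nn^{c+2}\}$, and gather
$N^{2M+1}(u)$.
\STATE Among $L_1(u),\ldots,L_{2M}(u)$, call the $M$ layers with the smallest
values of $f$ \emph{light}, breaking ties by index.
\STATE For each light layer, toss an independent coin that shows heads with
probability $p$.
\STATE Let $r_u$ be the least index of a light layer whose coin shows heads, or
$2M+1$ if there is none.
\STATE Announce the identifier and $r_u$ to all vertices within distance $r_u$.
\end{algorithmic}
\end{algorithm}

We count a collision of identifiers as a failure in Lemma~\ref{lem:mass}, and
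otherwise assume that they are distinct. Write $u'\prec u$ if $u'$ has the
smaller identifier. Going through the vertices in this order, define the
\emph{unclaimed set} $U_u$, the \emph{core} $C_u$, and the \emph{boundary} $B_u$
by
\begin{align*}
  U_u&:=V\setminus\textstyle\bigcup_{u'\prec u}C_{u'},\\
  C_u&:=\{v\in U_u:\dist(u,v)<r_u\},\\
  B_u&:=\{v\in U_u:\dist(u,v)=r_u\}.
\end{align*}
Thus $v$ lies in the core of the first $u$ with $\dist(u,v)<r_u$. There is such
a $u$ because $r_v\ge1$, so \emph{the cores partition $V$}. Boundary vertices
stay unclaimed until a core takes them, so different boundaries may overlap.

The deleted set is $D:=\bigcup_uB_u$, and the clusters are the nonempty sets
$S_u:=C_u\setminus D$.

\subsection{Analysis}

\begin{lemma}\label{lem:rounds}
Each set $C_u\cup B_u$ lies in $N^{2M+1}(u)$. After $O(M)$ rounds, each vertex
$u$ knows $C_u$, $B_u$, and $S_u$, and each vertex knows which of these sets
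contain it.
\end{lemma}

\begin{proof}
All radii are at most $2M+1$, so Algorithm~\ref{alg:carve} takes $O(M)$ rounds.
The cores and boundaries containing $v$ are determined by the vertices $u$ with
$\dist(u,v)\le r_u$, and $v$ has heard from all of them. It reports back to them
in $2M+1$ more rounds.
\end{proof}

\begin{lemma}\label{lem:edges}
Every hyperedge is contained in some $C_u\cup B_u$. Consequently, every
hyperedge meets at most one cluster.
\end{lemma}

\begin{proof}
Given a nonempty hyperedge $e$, let $u$ be the first vertex whose core meets
$e$. Then $e\subseteq U_u$. One vertex of $e$ is within distance $r_u-1$ of $u$,
so all of them are within distance $r_u$. Hence
$e\subseteq C_u\cup B_u\subseteq S_u\cup D$.
\end{proof}

\begin{lemma}\label{lem:light}
Every light layer $L$ satisfies $\mu(L)\le3\mu(V)/M$.
\end{lemma}

\begin{proof}
Let $L$ be a light layer of $u$, and abbreviate $L_j(u)$ to $L_j$. Each of the
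$M$ layers that are not light has $f$-value at least $f(L)\ge\mu(L)$. Since
$N^1(L_j)\subseteq L_{j-1}\cup L_j\cup L_{j+1}$,
\[
  M\mu(L)\le\sum_{j=1}^{2M}f(L_j)
  \le\sum_{j=1}^{2M}\mu(L_{j-1}\cup L_j\cup L_{j+1})\le3\mu(V).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
With probability at least $1-\nn^{-c}$, the identifiers are distinct and
$\sum_u\mu(B_u)\le\eps\mu(V)$.
\end{lemma}

\begin{proof}
The identifiers collide with probability at most
$\binom n2/(2\nn^{c+2})\le\nn^{-c}/4$. Fix distinct identifiers, and assume
$\mu(V)>0$, as otherwise nothing remains to be shown.

List all $nM$ coins, ordered first by their owners under $\prec$ and then by
layer index. Let $\xi_i=1$ if the $i$th coin shows heads, and $\xi_i=0$
otherwise. If this coin belongs to the layer $L_j(u)$, define the set of
vertices at stake as
\[
  T_i:=\begin{cases}
    L_j(u)\cap U_u&\text{if all earlier coins of $u$ show tails,}\\
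    \emptyset&\text{otherwise.}
  \end{cases}
\]
The set $U_u$ depends only on the coins of vertices preceding $u$. Hence $T_i$
is determined by $\xi_1,\ldots,\xi_{i-1}$. Put
\[
  X:=\sum_i\xi_i\,\mu(T_i)
  \qquad\text{and}\qquad
  Y:=\sum_i(1-\xi_i)\,\mu(T_i).
\]

\emph{Tails.} If $\xi_i=0$ and $T_i\ne\emptyset$, then $r_u>j$, and so
$T_i\subseteq C_u$. The cores are disjoint, and so are the layers of any one
vertex. Therefore $Y\le\mu(V)$.

\emph{Heads.} The first head of $u$ has $T_i=B_u$, and all later coins of $u$
have $T_i=\emptyset$. Therefore $X=\sum_u\mu(B_u)$, unless some vertex has no
head. That happens with probability at most
$n(1-p)^M\le ne^{-pM}\le\nn^{-c}/3$.

By Lemma~\ref{lem:light}, the numbers $t_i:=M\mu(T_i)/(3\mu(V))$ lie in $[0,1]$.
By the Chernoff bound of Lemma~\ref{lem:chernoff}, we have
$\sum_it_i\xi_i\le2p\sum_it_i+pM$, except with probability
$e^{-pM}\le\nn^{-c}/3$. Multiplying by $3\mu(V)/M$ gives
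\[
  X\le2p(X+Y)+3p\,\mu(V)\le2pX+5p\,\mu(V).
\]
As $p\le1/7$, it follows that $X\le7p\,\mu(V)=\eps\mu(V)$. The three failure
probabilities add up to less than $\nn^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldd}]
Take $\mu(S)=f(S)=|S|$. By Lemma~\ref{lem:rounds}, the round complexity and the
weak diameter of each cluster are $O(M)$. By Lemma~\ref{lem:edges}, the clusters
are pairwise non-adjacent. By Lemma~\ref{lem:mass},
$|D|\le\sum_u|B_u|\le\eps n$ with high probability.

For strong diameter, we refine each cluster locally, as in~\cite{CL23}. Run the
algorithm with $\eps/2$, and let each $u$ repeat the following on $G[S_u]$ until
nothing remains. Pick a vertex $v$, and find the least $r\ge0$ with
$|N^{r+1}(v)|\le(1+\eps/2)|N^r(v)|$ in the remaining graph. Make $N^r(v)$ a
cluster, delete the next layer, and remove both from the graph. The new clusters
are pairwise non-adjacent and have radius
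$r\le\log_{1+\eps/2}n=O(\frac{\log n}{\eps})$. At most $\eps n/2$ further
vertices are deleted in total, and announcing the result takes $O(M)$ rounds.
\end{proof}

\section{Packing Problems}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Run Algorithm~\ref{alg:carve} with the estimator of
Observation~\ref{obs:packing}. Each vertex $u$ computes a feasible solution
$y^u$ of weight $f(S_u)$ that vanishes outside $S_u$, and sends it to $S_u$. The
output is $\sum_uy^u$. By Lemma~\ref{lem:rounds}, this takes $O(M)$ rounds.

By Lemma~\ref{lem:edges}, each constraint meets at most one cluster, so the
output is feasible. By Lemma~\ref{lem:mass}, with high probability its weight is
\[
  \sum_uf(S_u)\ge\sum_u\mu(S_u)=\mu(V)-\mu(D)\ge(1-\eps)\mu(V).\qedhere
\]
\end{proof}

\section{Covering Problems}\label{sec:covering}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Run Algorithm~\ref{alg:carve} with the estimator of
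Observation~\ref{obs:covering}. Each vertex $u$ computes a minimum-weight $0/1$
vector $y^u$ that vanishes outside $C_u\cup B_u$ and satisfies all constraints
contained in $C_u\cup B_u$, and sends it to that set. The output is the
coordinatewise maximum of the vectors $y^u$. By Lemma~\ref{lem:rounds}, this
takes $O(M)$ rounds.

By Lemma~\ref{lem:edges}, each constraint is satisfied by some $y^u$, so the
output is feasible. The restriction of $x^*$ to $C_u\cup B_u$ is a candidate for
$y^u$. Hence, by Lemma~\ref{lem:mass}, with high probability the output has
weight at most
\[
  \sum_u\bigl(\mu(C_u)+\mu(B_u)\bigr)=\mu(V)+\sum_u\mu(B_u)
  \le(1+\eps)\mu(V).\qedhere
\]
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conclusion}

For low-diameter decomposition, packing, and covering in the $\LOCAL$ model, a
high-probability guarantee costs only a constant factor more than the classical
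guarantee in expectation.

Our argument leaves two other questions of~\cite{CL23} unanswered. Can
$O(\frac{\log n}{\eps})$ rounds be achieved deterministically? Can the
decomposition be computed equally fast in the $\CONGEST$ model, where messages
have $O(\log n)$ bits? For the second question, the apparent obstacle is that
every vertex must compare the sizes of its layers. Lemma~\ref{lem:mass} needs
only that each vertex finds $M$ layers of size $O(n/M)$ among its first $O(M)$,
so rough estimates of these sizes would suffice for that step.

\appendix
\section{Concentration Bound}\label{sec:chernoff}

The usual proof of the Chernoff bound allows each weight to depend on the
earlier coins.

\begin{lemma}\label{lem:chernoff}
Let $\xi_1,\ldots,\xi_k$ be independent $0/1$ random variables with mean $p$,
and let each $t_i\in[0,1]$ be a function of $\xi_1,\ldots,\xi_{i-1}$. Then for
every $s\ge0$,
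\[
  \Pr\Bigl[\sum_it_i\xi_i>2p\sum_it_i+s\Bigr]\le e^{-s}.
\]
\end{lemma}

\begin{proof}
Since $e^t\le1+2t$ for $t\in[0,1]$, we have
\[
  \Expect\bigl[e^{t_i\xi_i}\mid\xi_1,\ldots,\xi_{i-1}\bigr]
  =1+p(e^{t_i}-1)\le1+2pt_i\le e^{2pt_i}.
\]
By induction on $k$, the random variable
$Z:=\exp\bigl(\sum_{i=1}^kt_i(\xi_i-2p)\bigr)$ has $\Expect[Z]\le1$. Markov's
inequality gives $\Pr[Z>e^s]\le e^{-s}$.
\end{proof}

\end{document}
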